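\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\vspace{3mm}\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\begin{abstract}
A function $f$ supported in an interval $I$ is observed through the moduli of the Fourier transforms of $e^{i\pi ax^2}f$ and $e^{i\pi bx^2}f$, $a\neq b$. We prove that these two diffraction patterns determine every $f\in L^2(I)$ up to a constant phase if and only if $|a-b|\,|I|^2\le 4$, that is, if and only if the defocus is at most half a wavelength. Above this threshold we construct smooth compactly supported functions that are not determined even by three equally spaced patterns.
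\end{abstract}

\title{Phase Retrieval from Two Fresnel Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A38, 94A12, 78A46, 30D15}
\keywords{Phase retrieval, Fresnel transform, fractional Fourier transform, phase diversity, embedded eigenvalue}
\maketitle

A detector placed behind an aperture records the intensity of a wave and loses its phase. One diffraction pattern is compatible with many different waves. A standard remedy in microscopy and wavefront sensing is to move the detector and record a second pattern \cite{Mis,Gon}. The question is whether two patterns determine the wave.

In one dimension the wave in the aperture is a function $f\in L^2(\bR)$ that vanishes outside a compact interval $I$; we write $f\in L^2(I)$. Set
\[
\hat f(z)=\int_\bR f(x)e^{ixz}\,dx,\qquad \cF_af=\big(e^{i\pi ax^2}f\big)^{\wedge}\qquad(a\in\bR).
\]
Then $|\cF_af|$ is the Fresnel diffraction pattern with defocus parameter $a$. Up to scaling it is the modulus of the fractional Fourier transform of order $\alpha$, where $a=-\cot\alpha$. It is also the modulus at time $t=1/(4\pi a)$ of the solution of $i\partial_tu+\partial_x^2u=0$ with initial value $f$.

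For one pattern, the ambiguities come from flipping zeros of the entire function $\cF_af$ \cite{Aku,Wal}. Uniqueness for two patterns was studied in the optics literature by Hoenders \cite{Hoe} and by Drenth, Huiser and Ferwerda \cite{DHF}, who solve a system of Volterra equations from the edge of the aperture inwards. As far as we know, these arguments depend on the regularity of $f$ and on its behavior at the edge. Jaming \cite[Problem 1]{Jam} asked which sets of fractional Fourier intensities determine the functions of a given class. For compactly supported functions he showed that an infinite discrete set of orders suffices. Without a support condition three orders never suffice \cite{CHST}. There are uniqueness theorems with few measurements if one adds a known reference wave \cite{Mar} or uses other masks \cite{JR}.

We solve the problem for two patterns completely.

\begin{tm}\label{main}
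Let $I$ be a compact interval and $a\ne b$. The following are equivalent.

(A) If $f,g\in L^2(I)$ satisfy $|\cF_af|=|\cF_ag|$ and $|\cF_bf|=|\cF_bg|$ on $\bR$, then $g=cf$ for a constant $c$ of modulus one.

(B) $|a-b|\,|I|^2\le 4$.
\end{tm}

If $x_0$ is the midpoint of $I$, then (B) says that the phase $\pi(a-b)(x-x_0)^2$ changes by at most $\pi$ between the center and the edge of the aperture. In optical terms, the defocus is at most half a wavelength.

The failure of uniqueness beyond this threshold is the harder part of Theorem~\ref{main}. We prove it in a stronger form.

\begin{tm}\label{counter}
For every $L>2$ there is an even function $f\in C_c^\infty(-L/2,L/2)$ such that $f$ and $\bar f$ are linearly independent and
\[
|\cF_af|=|\cF_a\bar f|\qquad\text{for } a=-1,0,1 .
\]
\end{tm}

We add three comments.

(i) Theorem~\ref{main} reduces the infinitely many orders in \cite{Jam} to two, which is the smallest possible number. Nothing is assumed about $f$ at the ends of its support, and the support may have gaps.

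(ii) By Theorem~\ref{counter} and scaling, no pair of patterns, and no equally spaced triple, determines all compactly supported functions, or even all smooth ones.

(iii) The threshold is already visible for measures. The two measures $\delta_{-1}\pm i\delta_0+\delta_1$ have the same patterns for all $a\in\bZ$. Smoothing them by convolution destroys the coincidence, and by Theorem~\ref{main} there is no example in $L^2([-1,1])$.

In Section~\ref{small} we prove that (B) implies (A). In Section~\ref{large} we prove Theorem~\ref{counter} and discuss higher dimensions. The construction uses a lemma on approximate eigenfunctions, which is proved in Section~\ref{linear}.

\section{Phase Retrieval for Small Defocus}\label{small}

A translation of $f$ translates each pattern, multiplication by a chirp shifts $a$ and $b$ by the same amount, and a dilation rescales them. Hence (A) depends only on $|a-b|\,|I|^2$, and we assume from now on that $a=0$ and $b=1$. In particular, Theorem~\ref{counter} shows that (A) implies (B).

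For a non-zero $u\in L^1(\bR)$ with compact support, let $[\ell_-(u),\ell_+(u)]$ be the convex hull of the support. Titchmarsh's convolution theorem \cite{Tit} states that
\[
\ell_\pm(u*v)=\ell_\pm(u)+\ell_\pm(v).
\]
We write $\tilde u(x)=\overline{u(-x)}$ and $U^*(z)=\overline{U(\bar z)}$, so that $\hat u^*$ is the Fourier transform of $\tilde u$.

The first lemma provides large discs in the upper half-plane on which $\hat u$ behaves like an exponential.

\begin{lemma}\label{discs}
Let $u_1,\dots,u_N\in L^1(\bR)$ be non-zero with compact support. There are $R_n\to\infty$, radii $r_n$ with $r_n^2/R_n\to\infty$, and points $z_n$ with $|z_n|\le 2R_n$, such that for every $k$
\[
|\hat u_k(z_n)|\ge e^{-CR_n},\qquad
\sup_{|z-z_n|\le r_n}\Big|\frac{\hat u_k'(z)}{\hat u_k(z)}-i\ell_-(u_k)\Big|\to0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\ell_-(u_k)=0$ and $\|u_k\|_1=1$. Then $|\hat u_k|\le1$ in the upper half-plane. The product $U=\prod_k\hat u_k$ is the Fourier transform of a function with $\ell_-=0$. Therefore $\limsup_{R\to\infty}R^{-1}\log|U(iR)|=0$. Indeed, otherwise $e^{-i\epsilon z}U(z)$ would be bounded in the upper half-plane for some $\epsilon>0$ by the Phragm\'en--Lindel\"of principle, and $\ell_-\ge\epsilon$ by the Paley--Wiener theorem. Choose $R=R_n\to\infty$ and $\epsilon=\epsilon_n\to0$ with $\epsilon R\ge1$ and $|U(iR)|\ge e^{-\epsilon R}$. Each $\hat u_k$ satisfies the same lower bound.

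By Jensen's formula, $U$ has $O(\epsilon R)$ zeros $\omega$ in $|z-iR|\le R/2$. Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Zeta} states that if $|h|\le e^K|h(z_0)|$ on $|z-z_0|\le R$, with $h$ holomorphic and $K\geq 1$, then on $|z-z_0|\le R/4$ the function $h'/h$ differs by $O(K/R)$ from the sum of its principal parts at the zeros in $|z-z_0|\le R/2$. Thus
\[
|\hat u_k'(z)/\hat u_k(z)|\le C\epsilon+\Sigma(z),\qquad \Sigma(z)=\sum_\omega|z-\omega|^{-1},\qquad |z-iR|\le R/4 .
\]
Set $r_n=\epsilon^{-1/4}R^{1/2}\le R^{3/4}$. On the disc $|z-iR|\le R/8$ the mean of $\Sigma$ is $O(\epsilon)$, and the mean of $-\log|U|\ge0$ is at most $\epsilon R$. The points within distance $2r_n$ of some $\omega$ fill a fraction $O(\epsilon^{1/2})$ of this disc. For large $n$ the disc therefore contains a point $z_n$ at distance at least $2r_n$ from all $\omega$, with $\Sigma(z_n)\le\epsilon^{1/2}$ and $|U(z_n)|\ge e^{-R}$. On $|z-z_n|\le r_n$ we then have $\Sigma(z)\le2\epsilon^{1/2}$.
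\end{proof}

The next statement holds for apertures of any size. It shows that every ambiguity is caused by a resonance.

\begin{prop}\label{reso}
Let $f,g\in L^2(\bR)$ be linearly independent with compact support, and let $|\cF_af|=|\cF_ag|$ for $a=0,1$. Let $[\alpha,\beta]$ be the convex hull of the union of the supports and $L=\beta-\alpha$. Then there is $s\in(0,L)$ with
\[
s(L-s)\in\bZ ,
\]
and the span of $f$ and $g$ contains non-zero functions $h_1$ and $h_2$ supported in $[\alpha,\beta-s]$ and $[\alpha+s,\beta]$, respectively.
\end{prop}

The proof consists of three steps.

\step{1}{Two functional equations.} Put $F=\hat f$, $G=\hat g$ and $S_\pm\hat u=\cF_{\pm1}u$. As in the problem for one pattern \cite{Aku}, the assumptions extend to identities between entire functions:
\begin{equation}\label{eq:fe}
FF^*=GG^*,\qquad (S_+F)(S_-F^*)=(S_+G)(S_-G^*).
\end{equation}
By the first identity and Titchmarsh's theorem, the supports of $f$ and $g$ have convex hulls of equal length. After interchanging $f$ and $g$ if necessary, we have $\ell_-(f)=\alpha$ and $\ell_+(g)=\beta$.

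The meromorphic function $m=G/F=F^*/G^*$ is not constant, and $m^*=1/m$. The Wronskian $W=FG'-F'G=m'F^2$ is the Fourier transform of
\[
v=i\big(f*(xg)-(xf)*g\big)\ne0 .
\]
Define $s\ge0$ by $\ell_-(v)=2\alpha+s$. Since $W^*=-m'(G^*)^2$, we have $W^*F^2=-W(G^*)^2$. Titchmarsh's theorem gives $\ell_+(v)=2\beta-s$. Since $\ell_-(v)<\ell_+(v)$, it follows that $s<L$.

\step{2}{Passage to the limit.} Apply Lemma~\ref{discs} to $f$, $\tilde g$ and $v$. With $c_n=m(z_n)$ we set
\[
F_n(\zeta)=\frac{F(z_n+\zeta)}{F(z_n)},\quad
H_n(\zeta)=\frac{G^*(z_n+\zeta)}{G^*(z_n)},\quad
k_n(\zeta)=\frac{m(z_n+\zeta)-c_n}{m'(z_n)} .
\]
The products $k_nF_n$ and $k_nH_n$ are multiples of translates of $G-c_nF$ and $F^*-c_nG^*$, so they are entire. The second identity in \eqref{eq:fe} can be written as
\[
S_+(G-c_nF)\cdot S_-G^*=S_+F\cdot S_-(F^*-c_nG^*).
\]
The operators $S_\pm$ commute with translations, because
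\begin{equation}\label{eq:gauss}
S_\pm U(z)=\frac1{\sqrt\pi}\int_\bR U\big(z+2\sqrt\pi e^{\mp i\pi/4}t\big)e^{-t^2}\,dt .
\end{equation}
Hence
\begin{equation}\label{eq:n}
S_+(k_nF_n)\cdot S_-H_n=S_+F_n\cdot S_-(k_nH_n).
\end{equation}

On the discs of Lemma~\ref{discs} we have $m''/m'=W'/W-2F'/F\to is$. Therefore, locally uniformly,
\[
F_n(\zeta)\to e^{i\alpha\zeta},\qquad H_n(\zeta)\to e^{-i\beta\zeta},\qquad k_n(\zeta)\to\int_0^\zeta e^{ist}\,dt ,
\]
and the four functions $F_n,H_n,k_nF_n,k_nH_n$ are bounded by $e^{C|\zeta|}$ for $|\zeta|\le r_n$. By the lower bounds in Lemma~\ref{discs} they are bounded by $e^{C(R_n+|\zeta|)}$ for all $\zeta$. Since $r_n^2/R_n\to\infty$, the tails of the integrals \eqref{eq:gauss} tend to zero, and we may pass to the limit in \eqref{eq:n} at $\zeta=0$. The operator $S_\pm$ multiplies $e^{i\lambda\zeta}$ by $e^{\pm i\pi\lambda^2}$. After division by $e^{i\pi(\alpha^2-\beta^2)}$ we obtain
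\[
\frac{e^{i\pi s(2\alpha+s)}-1}{is}=\frac{e^{i\pi s(2\beta-s)}-1}{is}.
\]
For $s=0$ this is to be read as $2\pi\alpha=2\pi\beta$, which is false. Thus $s>0$ and $s(L-s)\in\bZ$.

\step{3}{Agreement near the edges.} We use that multiplication by $x$ is a derivation for the convolution product, as in Mikusi\'nski's operational calculus \cite{Mik}. Translate so that $\alpha=0$, and write $\equiv$ for equality on $(-\infty,s)$. We claim that
\[
f*(x^ng)\equiv g*(x^nf)\qquad(n\ge0).
\]
For $n=0$ this is trivial, and for $n=1$ it is the definition of $s$. If it holds for $n$, then
\[
f*(xf)*(x^ng)\equiv g*(xf)*(x^nf)\equiv f*(xg)*(x^nf).
\]
Since $\ell_-(f)=0$, Titchmarsh's theorem gives $(xf)*(x^ng)\equiv(xg)*(x^nf)$. Now multiply the identity for $n$ by $x$ and subtract. This yields the identity for $n+1$.

Thus for $t<s$ all moments of $x\mapsto f(t-x)g(x)-g(t-x)f(x)$ vanish. Consequently $f(y)g(x)=g(y)f(x)$ for almost all $(x,y)$ with $x+y<s$. Choosing $y$ arbitrarily close to $0$ with $f(y)\ne0$, we find a constant $c$ such that $h_2=g-cf$ vanishes on $(-\infty,s)$. The same argument at the right end, with $\ell_+(g)=\beta$ and $\ell_+(v)=2\beta-s$, produces $h_1$. Proposition~\ref{reso} is proved.

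\begin{proof}[Proof of Theorem~\ref{main}, (B) $\Rightarrow$ (A)]
Let $|I|\le2$. Linearly dependent functions with the same patterns differ by a factor of modulus one, so suppose that $f$ and $g$ are independent. Proposition~\ref{reso} gives $1\le s(L-s)\le L^2/4\le1$, hence $L=2$ and $s=1$. Then $h_1$ and $h_2$ live on the left and right halves of $I$, and
\[
f=a_1h_1+a_2h_2,\qquad g=b_1h_1+b_2h_2 .
\]
The function $|\cF_af|^2$ is the Fourier transform of
\[
A_a(t)=\int f(x+t)\overline{f(x)}\,e^{i\pi at(2x+t)}\,dx .
\]
We have $A_0(0)=\int|f|^2$ and $(A_1(t)-A_0(t))/t\to2\pi i\int x|f|^2$ as $t\to0$. So $|f|^2$ and $|g|^2$ have the same mass and the same first moment. Since $|h_1|^2$ and $|h_2|^2$ have different centers of mass, this forces $|a_j|=|b_j|$ for $j=1,2$.

With $\gamma=a_2\bar a_1-b_2\bar b_1$, the equation $|F|^2=|G|^2$ now reads
\[
\gamma\,h_2*\tilde h_1+\bar\gamma\,h_1*\tilde h_2=0 .
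\]
The two convolutions are non-zero and supported in $[0,\infty)$ and $(-\infty,0]$, so $\gamma=0$. Hence $a_j\bar a_k=b_j\bar b_k$ for all $j,k$, and $f$ and $g$ are dependent. This is a contradiction.
\end{proof}

\section{Large Defocus}\label{large}

We turn to Theorem~\ref{counter}. Fix $0<\sigma\le1/4$ such that $\tau=\sqrt{1+\sigma^2}<L/2$, and put
\[
\vartheta(x)=\pi(x^2-\sigma^2),\qquad c_\kappa=\frac1{2\pi\kappa}\quad(\kappa=\sigma,\tau).
\]
The zeros of $\sin\vartheta$ in $[-\tau,\tau]$ are $\pm\sigma$ and $\pm\tau$, and they are simple. We will find real even functions $p$ and $q$, supported in $[-\tau,\tau]$ and $[-\sigma,\sigma]$, and one real meromorphic function $V$ such that
\begin{equation}\label{eq:goal}
(u\sin\vartheta)^\wedge=V\cdot(u\cos\vartheta)^\wedge\qquad\text{for } u=p \text{ and } u=q .
\end{equation}
Then $f=p+iq$ will be the desired function.

Formally, \eqref{eq:goal} asks for a double embedded eigenvalue of the operator $\tan\vartheta(x)-V(D)$. We obtain it by tuning the phases of the solutions at a sparse sequence of points. Related ideas are familiar from the theory of Schr\"odinger operators \cite{Pea,Nab,Sim}. Here $V$ must have poles, because the eigenfunctions have to be compactly supported.

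\step{1}{The potential.} Since $\sigma c_\tau\ne\tau c_\sigma$, there is $b_0$ such that
\begin{equation}\label{eq:b}
|\kappa x+c_\kappa y|\le2\pi\ \text{ for }\kappa=\sigma,\tau\quad\Longrightarrow\quad|x|,|y|\le b_0 .
\end{equation}
We will choose first a small $\rho>0$ and then a large $M$. Let $X_j=M\exp(j^{2/3})$ for $j\ge1$. Our parameter space is the compact product of intervals
\[
\cK=\big\{(\xi_j,\rho_j)_{j\ge1}:\ |\xi_j-X_j|\le b_0,\ |\rho_j-\rho|\le\rho/2\big\}.
\]
We assume that $M$ is so large that $\xi_1\ge1$ and $\xi_{j+1}-\xi_j\ge j^3$ on $\cK$. From now on, constants $C$ and the symbols $O$ and $\asymp$ may depend on $\sigma$ and on fixed auxiliary functions. They do not depend on $\rho$, on $M$, or on the point of $\cK$.

Put $\xi_{-j}=-\xi_j$, $\rho_{-j}=-\rho_j$, and
\[
V(z)=\sum_{j\ne0}\frac{\rho_j}{z-\xi_j},\qquad
\Theta(z)=\sum_{j\ge1}\rho_j\log\frac{\xi_j-z}{\xi_j+z}\quad(\Im z>0).
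\]
Then $V$ is even, real on $\bR$, and $\Theta'=V$. Let $\delta(z)$ be the distance from $z$ to the set of poles. An interval of length $t\ge1$ contains at most $Ct^{1/4}$ poles. A dyadic decomposition therefore gives, for $\Im z\ge1$,
\begin{equation}\label{eq:V}
\sum_{j\ne0}\frac1{|z-\xi_j|}\le C\delta(z)^{-3/4},\qquad |V|\le C\rho\,\delta^{-3/4},\qquad |V'|\le C\rho\,\delta^{-7/4}.
\end{equation}
We define amplitudes and phases on $\bR$ by
\[
w_\kappa(\xi)=\exp\big(c_\kappa\Im\Theta(\xi+i)\big),\qquad
\Phi_\kappa(\xi)=\kappa\xi+c_\kappa\Re\Theta(\xi+i).
\]
The function $-\Im\Theta$ is the Poisson integral of the even step function
\[
N(t)=\pi\sum_{0<\xi_j<|t|}\rho_j ,\qquad\text{and}\qquad |N(t-s)-N(t)|\le C\rho(1+|s|)^{1/4}.
\]
Hence $w_\kappa$ is even, and
\begin{equation}\label{eq:w}
w_\kappa\asymp e^{-c_\kappa N},\qquad w_\kappa(\xi-s)\le Ce^{C|s|^{1/4}}w_\kappa(\xi).
\end{equation}
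Since $\log\xi_j=o(j)$, the weights $w_\kappa$ decay faster than every power of $|\xi|$.

\step{2}{Approximate eigenfunctions.} Let $\cG$ be the class of compactly supported functions of Gevrey order $3/2$. It contains cut-off functions and is stable under multiplication by functions analytic near the support. Every $\mu\in\cG$ satisfies $|\hat\mu(s)|\le Ce^{-\sqrt{|s|}}$ on $\bR$. Put
\[
\|u\|_\kappa=\sup_{\xi\in\bR}|\hat u(\xi+i)|/w_\kappa(\xi).
\]
By \eqref{eq:w} and the formula $\widehat{\mu u}(z)=\frac1{2\pi}\int\hat\mu(s)\hat u(z-s)\,ds$, multiplication by $\mu\in\cG$ is bounded in this norm. In particular, for $u$ supported in $[-2,2]$ the norm is equivalent to $\sup_\bR|\hat u|/w_\kappa$, and it dominates $\sup_\bR|\hat u'|/w_\kappa$. Let $\cB_\kappa$ be the Banach space of real even functions supported in $[-\kappa,\kappa]$ with finite norm $\|\cdot\|_\kappa$. Its elements are smooth on $\bR$.

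Let $\chi$ be the Fourier transform of a real even function in $\cG$ with integral one and support in $[-\sigma/2,\sigma/2]$. For $\psi\in\cB_\kappa$ we define $T\psi$ by
\begin{equation}\label{eq:T}
\widehat{T\psi}(z)=\sum_{j\ne0}\rho_j\,\frac{\hat\psi(z)-\hat\psi(\xi_j)\chi(z-\xi_j)}{z-\xi_j}.
\end{equation}
Each quotient is the Fourier transform of a function supported in $[-\kappa,\kappa]$. At $z=\xi+i$ it is bounded by $C\|\psi\|_\kappa w_\kappa(\xi)/|z-\xi_j|$. By \eqref{eq:V}, the operator $T$ maps $\cB_\kappa$ into itself with norm at most $C\rho$. If $\hat\psi$ vanishes at all poles, then $\widehat{T\psi}=V\hat\psi$.

\begin{lemma}\label{eigen}
Let $\rho$ be sufficiently small. For every point of $\cK$ and $\kappa=\sigma,\tau$ there is $\psi_\kappa\in\cB_\kappa$ with $\|\psi_\kappa\|_\kappa\le C$ and
\begin{equation}\label{eq:eig}
\psi_\kappa\sin\vartheta=(T\psi_\kappa)\cos\vartheta .
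\end{equation}
For every fixed $\mu\in\cG$ with support in $\{|x+\kappa|<\tau-1\}$ we have, uniformly on $\bR$,
\begin{equation}\label{eq:asym}
\widehat{\mu\psi_\kappa}=w_\kappa\big(\mu(-\kappa)e^{-i\Phi_\kappa}+O(\rho)\big).
\end{equation}
The values $\hat\psi_\kappa(\xi_j)$ are continuous functions on $\cK$.
\end{lemma}

The proof is given in Section~\ref{linear}. We set $P=\hat\psi_\tau$, $Q=\hat\psi_\sigma$, and
\[
p=\psi_\tau\cos\vartheta+(T\psi_\tau)\sin\vartheta,\qquad q=\psi_\sigma\cos\vartheta+(T\psi_\sigma)\sin\vartheta .
\]
Then $\|p\|_\tau,\|q\|_\sigma\le C$, and by \eqref{eq:eig}
\begin{equation}\label{eq:pq}
p\cos\vartheta=\psi_\tau,\quad p\sin\vartheta=T\psi_\tau,\quad q\cos\vartheta=\psi_\sigma,\quad q\sin\vartheta=T\psi_\sigma .
\end{equation}
So \eqref{eq:goal} holds as soon as $P$ and $Q$ vanish at all poles.

\step{3}{The values at the poles.}

\begin{lemma}\label{values}
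Let $\rho$ be sufficiently small.

(i) $Q=2w_\sigma\big(\cos\Phi_\sigma+O(\rho)\big)$ on $\bR$.

(ii) Let $j\ge1$. If $Q(\xi_k)=0$ for all $k$, and $P(\xi_k)=0$ for $0<|k|<j$, then
\[
P(\xi_j)=2w_\tau(\xi_j)\big(\cos\Phi_\tau(\xi_j)+O(\rho)\big).
\]
\end{lemma}

\begin{proof}
Let $h$ be a fixed real polynomial, with $h(\pm\sigma)=0$ in the case $\kappa=\tau$. Split $h\psi_\kappa$ into two pieces near $\pm\kappa$ and a remainder $\mu\psi_\kappa$ with $\mu\in\cG$. The remainder equals $(\mu\cot\vartheta)T\psi_\kappa$, where $\mu\cot\vartheta\in\cG$, so its norm is $O(\rho)$. Since $\psi_\kappa$ is real and even, \eqref{eq:asym} gives
\[
\widehat{h\psi_\kappa}=w_\kappa\big(h(-\kappa)e^{-i\Phi_\kappa}+h(\kappa)e^{i\Phi_\kappa}+O(\rho)\big).
\]
This proves (i), and also $Q'=-2\sigma w_\sigma(\sin\Phi_\sigma+O(\rho))$. Since $\tau^2-\sigma^2=1$, we can write $P=A+B$, where
\[
A=\big((x^2-\sigma^2)\psi_\tau\big)^\wedge=2w_\tau\big(\cos\Phi_\tau+O(\rho)\big),\qquad B=\big((\tau^2-x^2)\psi_\tau\big)^\wedge .
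\]
It remains to show that $B(\xi_j)=O(\rho\,w_\tau(\xi_j))$ under the assumptions of (ii).

For this we use a substitute for the Wronskian:
\[
\Omega(\xi)=\iint K(x,y)p(x)q(y)e^{i(x+y)\xi}\,dx\,dy,\qquad K(x,y)=\frac{\sin\pi(x^2-y^2)}{i(x+y)} .
\]
The kernel $K$ is entire and odd, so $\Omega(0)=0$. By \eqref{eq:pq}, \eqref{eq:T} and the assumptions,
\[
\Omega'(\xi)=\big(\widehat{T\psi_\tau}\,Q-P\,\widehat{T\psi_\sigma}\big)(\xi)=-\sum_{|k|\ge j}\rho_kP(\xi_k)\chi(\xi-\xi_k)\frac{Q(\xi)}{\xi-\xi_k}.
\]
Let $0\le\xi\le\xi_j$ and $|k|\ge j$. Then $|P(\xi_k)|\le Cw_\tau(\xi_j)$. Since $Q(\xi_k)=0$, the mean value theorem and \eqref{eq:w} give
\[
|Q(\xi)/(\xi-\xi_k)|\le Ce^{C|\xi-\xi_k|^{1/4}}w_\sigma(\xi_j).
\]
Integrating over $[0,\xi_j]$ and using the decay of $\chi$, we obtain
\begin{equation}\label{eq:Om}
|\Omega(\xi_j)|\le C\rho\,w_\tau(\xi_j)w_\sigma(\xi_j).
\end{equation}

Next we compare $K$ with
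\[
K_0(x,y)=-i\pi(x-y)(\tau^2-x^2)\cos\vartheta(x)\cos\vartheta(y).
\]
The two kernels agree on $\{\pm\sigma,\pm\tau\}\times\{\pm\sigma\}$: both equal $-i\pi(x-y)$ at the two points with $x=-y$, and both vanish at the other six. Division with remainder in each variable yields entire functions $K_1,K_2$ with
\[
K-K_0=(x^2-\sigma^2)(x^2-\tau^2)K_1+(y^2-\sigma^2)K_2 .
\]
By \eqref{eq:pq},
\[
\|(x^2-\sigma^2)(x^2-\tau^2)p\|_\tau\le C\rho,\qquad\|(y^2-\sigma^2)q\|_\sigma\le C\rho .
\]
Multiply $K_1$ and $K_2$ by a Gevrey cut-off equal to one on $[-2,2]^2$, and apply Fourier inversion and \eqref{eq:w}. This shows that $K-K_0$ contributes $O(\rho w_\tau w_\sigma)$ to $\Omega$. The contribution of $K_0$ can be computed exactly, and we get
\[
\Omega=\pi(BQ'-B'Q)+O(\rho w_\tau w_\sigma).
\]
At $\xi_j$ we have $Q=0$. Hence $\cos\Phi_\sigma=O(\rho)$ and $|Q'|\ge\sigma w_\sigma$ at this point. Now \eqref{eq:Om} gives $B(\xi_j)=O(\rho\,w_\tau(\xi_j))$.
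\end{proof}

We now fix $\rho$ so small that both lemmas apply and the terms $O(\rho)$ in Lemma~\ref{values} and in \eqref{eq:asym}, for one fixed $\mu$ with $\mu(-\kappa)=1$, are at most $1/2$ in modulus.

\step{4}{The choice of the parameters.} At each pole there are two conditions and two parameters. For $j\ge1$ define the continuous functions
\[
\epsilon_j^\kappa=\cos\Phi_\kappa(\xi_j)-\frac{\hat\psi_\kappa(\xi_j)}{2w_\kappa(\xi_j)},\qquad
\gamma_j^\kappa=\arccos\big(\max(-1,\min(1,\epsilon_j^\kappa))\big)
\]
on $\cK$. Let $Y_j=\Re\Theta(\xi_j+i)$, and let $Y_j^0$ be its value at the center of $\cK$. Choose integers $n_j^\kappa$ with $|\kappa X_j+c_\kappa Y_j^0-2\pi n_j^\kappa|\le\pi$. We claim that for large $M$ the system
\begin{equation}\label{eq:sys}
\Phi_\kappa(\xi_j)=2\pi n_j^\kappa+\gamma_j^\kappa\qquad(j\ge1,\ \kappa=\sigma,\tau)
\end{equation}
has a solution in $\cK$. Since $\Phi_\kappa(\xi_j)=\kappa\xi_j+c_\kappa Y_j$, the system is equivalent to
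\begin{equation}\label{eq:sys2}
\xi_j-X_j-x_j=0,\qquad y_j-(Y_j-Y_j^0)=0\qquad(j\ge1),
\end{equation}
where $x_j,y_j$ are continuous functions on $\cK$ with values in $[-b_0,b_0]$, by \eqref{eq:b}.

Put
\[
\Gamma_{jk}=\frac12\log\frac{(X_j+X_k)^2+1}{(X_j-X_k)^2+1}.
\]
Then $Y_j^0=-\rho\sum_{k\ge1}\Gamma_{jk}$. Replacing the points $X_k$ by $\xi_k$ changes $\Gamma_{jk}$ by at most $C|X_j-X_k+i|^{-1}+C|X_j+X_k+i|^{-1}$. By \eqref{eq:V} these errors have a bounded sum over $k$. Hence
\[
Y_j-Y_j^0=-\sum_{k\ge1}\Gamma_{jk}(\rho_k-\rho)+O(1).
\]
The matrix $\Gamma$ is diagonally dominant. Indeed, $\Gamma_{jj}\ge\log M+j^{2/3}$, while
\[
0\le\Gamma_{jk}\le\log\coth\big(\tfrac12|k^{2/3}-j^{2/3}|\big)\qquad(k\neq j).
\]
Here $|k^{2/3}-j^{2/3}|$ is at least $\frac12j^{-1/3}|k-j|$ for $k\le2j$, and at least $\frac13k^{2/3}$ for $k>2j$. Since $\log\coth$ is decreasing and integrable on $(0,\infty)$, we get $\sum_{k\ne j}\Gamma_{jk}\le Cj^{1/3}$. On the faces $\rho_j=\rho\pm\rho/2$ of $\cK$ we therefore have
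\[
\mp(Y_j-Y_j^0)\ge\frac\rho2\big(\log M+j^{2/3}-Cj^{1/3}\big)-C\ge b_0
\]
for all $j$, provided that $M$ is large.

Thus the first function in \eqref{eq:sys2} has weakly opposite signs on the faces $\xi_j=X_j\pm b_0$, and the second has weakly opposite signs on the faces $\rho_j=\rho\pm\rho/2$. Freeze the coordinates with $j>n$. The Poincar\'e--Miranda theorem gives a solution of the equations with $j\le n$. By compactness and continuity, a limit point of these solutions solves \eqref{eq:sys}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Take a solution of \eqref{eq:sys}. Whenever $|\epsilon_j^\kappa|\le1$, the system gives $\cos\Phi_\kappa(\xi_j)=\epsilon_j^\kappa$, which means that $\hat\psi_\kappa(\xi_j)=0$. By Lemma~\ref{values}(i), $Q(\xi_j)=0$ for all $j\ge1$. By Lemma~\ref{values}(ii) and induction on $j$, also $P(\xi_j)=0$ for all $j\ge1$. Both functions are even, so they vanish at all poles, and \eqref{eq:goal} holds.

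For $\epsilon=\pm1$ it follows that
\[
\cF_\epsilon(p\pm iq)=e^{i\epsilon\pi\sigma^2}(1+i\epsilon V)(P\pm iQ),\qquad \cF_0(p\pm iq)=\hat p\pm i\hat q .
\]
The functions $P,Q,\hat p,\hat q$ are real on $\bR$, so these moduli do not depend on the sign $\pm$. Thus $f=p+iq$ and $\bar f$ have the same three patterns. The function $f$ is smooth, even, and supported in $[-\tau,\tau]$. By \eqref{eq:asym} and \eqref{eq:pq}, $q\ne0$, and $p$ does not vanish identically near $-\tau$, whereas $q$ does. Hence $f$ and $\bar f$ are linearly independent.
\end{proof}

In higher dimensions no amount of ordinary defocus gives uniqueness, as is well known \cite{GSG}. For example, if $u$ is radial on $\bR^2$, then the vortices $(x_1\pm ix_2)u$ have the same pattern in every plane. Cylindrical phase curvature was proposed as a way to obtain uniqueness in \cite{NPCM}. Theorem~\ref{main} gives the exact condition for it.

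\begin{cor}\label{box}
Let $B=I_1\times\dots\times I_d$ and $a_1,\dots,a_d\ne0$. The $d+1$ moduli $|\hat f|$ and $|(e^{i\pi a_jx_j^2}f)^\wedge|$, $1\le j\le d$, determine every $f\in L^2(B)$ up to a constant phase if and only if $|a_j|\,|I_j|^2\le4$ for all $j$.
\end{cor}

\begin{proof}
Assume the inequalities, and let $f\ne0$ and $g$ have the same data. Take Fourier transforms in all variables except $x_j$ and apply Theorem~\ref{main} for each value of the dual variables. This gives $\hat f\,\partial_j\hat g=\hat g\,\partial_j\hat f$ on $\bR^d$ for every $j$. So $\hat g/\hat f$ is constant on some ball, and $g=cf$ by analyticity. If one inequality fails, take the tensor product of a one-dimensional counterexample with a fixed function of the other variables.
\end{proof}

\noindent\textbf{Remarks.}
1. For $d=2$ the number three in Corollary~\ref{box} is minimal among all quadratic phase masks, however small the aperture. After a linear change of variables and multiplication by a chirp, a pair of such masks is one of
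\[
\{1,e^{i\lambda x_1^2}\},\qquad\{1,e^{\pm i|x|^2}\},\qquad\{e^{ix_1x_2},e^{-ix_1x_2}\}.
\]
The first pair does not detect translations in $x_2$, and the second does not distinguish the vortices. For the third, take a non-zero radial $u\in C_c^\infty$ and put $v=(\partial_1^2-\partial_2^2+x_1^2-x_2^2)u$. Then
\[
e^{\pm ix_1x_2}v=(\partial_1^2-\partial_2^2)(e^{\pm ix_1x_2}u),
\]
so $u+iv$ and $u-iv$ have the same two patterns. They are independent, because $v$ is non-zero and changes sign when $x_1$ and $x_2$ are interchanged.

2. If $f$ and $g$ are real-analytic in the interior of $I$, then the function $h_2$ of Proposition~\ref{reso} cannot exist. Within this class any two distinct patterns give uniqueness, whatever the behavior at the edge.

3. \emph{Sampling.} The function $|\cF_af|^2$ has exponential type at most $|I|$. Hence Theorem~\ref{main} remains true if the two patterns are known only on $\pi|I|^{-1}\bZ$.

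\section{Proof of the Eigenfunction Lemma}\label{linear}

It remains to prove Lemma~\ref{eigen}. We first replace $T$ by a Volterra operator and solve the equation on $x<0$, starting at the singular point $-\kappa$. Then we reflect the solution. Throughout, $\rho$ is sufficiently small.

\begin{proof}
(i) \emph{The Volterra operator.} Let $\Pi=\{\Im z\ge1\}$ and $\cH=\{u:e^{-x}u\in L^2(\bR)\}$. Define $V_+$ on $\cH$ by $\widehat{V_+u}=V\hat u$ on the line $\Im z=1$. The function $V$ is holomorphic and bounded by $C\rho$ on $\Pi$. So $\|V_+\|\le C\rho$, and by the Paley--Wiener theorem $V_+$ is causal: if $u=0$ on $(-\infty,x_0)$, then also $V_+u=0$ there. Applying the norm bound to $u\,1_{(-\infty,x_0)}$, we obtain, for $u\in\cH$ and any function $\nu$ bounded by a fixed constant,
\begin{equation}\label{eq:uniq}
u=\nu\,V_+u\ \text{ on }(-\infty,x_0)\quad\Longrightarrow\quad u=0\ \text{ on }(-\infty,x_0).
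\end{equation}
For $\psi\in\cB_\kappa$ the Fourier transform of $V_+\psi-T\psi$ is $\sum_j\rho_j\hat\psi(\xi_j)\chi(z-\xi_j)/(z-\xi_j)$. After multiplication by $e^{i\sigma z/2}$ this series converges in the Hardy space $H^2(\Pi)$. Hence
\begin{equation}\label{eq:TV}
T\psi=V_+\psi\qquad\text{on }(-\infty,-\sigma/2).
\end{equation}

We will use the functions
\[
E_\kappa(z)=\exp\big(-i\kappa z-ic_\kappa\Theta(z)\big),\qquad E_\kappa'=-i(\kappa+c_\kappa V)E_\kappa .
\]
They satisfy $|e^{i\kappa z}E_\kappa(z)|\le1$ and $E_\kappa(\xi+i)=e^\kappa w_\kappa(\xi)e^{-i\Phi_\kappa(\xi)}$. For $z\in\Pi$ and $s\in\bR$, the Poisson representation of $\Im\Theta$ and the bound $|\Theta'|\le C\rho$ give
\begin{equation}\label{eq:E}
\Big|\frac{E_\kappa(z-s)}{E_\kappa(z)}\Big|\le Ce^{C|s|^{1/4}},\qquad
\Big|\frac{E_\kappa(z-s)}{E_\kappa(z)}-e^{i\kappa s}\Big|\le C\rho|s|e^{C|s|^{1/4}} .
\end{equation}
Also $\delta(z)\le(1+|s|)\delta(z-s)$. Finally, choose real $\mu_\kappa\in\cG$ with
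\[
\cot\vartheta=\mu_\kappa-\frac{c_\kappa}{x+\kappa}\quad\text{on }J_\kappa,\qquad J_\sigma=[-1,0],\quad J_\tau=[-\tau,-\tfrac12].
\]

(ii) \emph{The solution near $-\kappa$.} Let $u$ be bounded and continuous on $\Pi$ and holomorphic in the interior. Put
\begin{align*}
\mathcal Ru(z)&=\frac1{2\pi E_\kappa(z)}\int_\bR\hat\mu_\kappa(s)\,(VE_\kappa u)(z-s)\,ds,\\
\mathcal Au(z)&=-c_\kappa\int_0^\infty(V\,\mathcal Ru)(z+it)\,dt .
\end{align*}
By \eqref{eq:V} and \eqref{eq:E}, $|\mathcal Ru|\le C\rho\|u\|_\infty\delta^{-3/4}$. Since $\delta(z+it)\ge1+t$, we also have $|\mathcal Au|\le C\rho\|u\|_\infty$. Both functions are holomorphic, and $(\mathcal Au)'=-ic_\kappa V\,\mathcal Ru$. The Neumann series provides a solution of
\[
u=1+\mathcal Au+\mathcal Ru,\qquad u=1+O(\rho)\ \text{ on }\Pi .
\]
The functions $\Psi=E_\kappa u$ and $Z=E_\kappa(1+\mathcal Au)$ are Fourier transforms of elements $\varphi,\varphi_0\in\cH$ supported in $[-\kappa,\infty)$. They satisfy $Z'=-i\kappa Z-ic_\kappa V\Psi$ and $\Psi=Z+E_\kappa\mathcal Ru$. In other words,
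\[
(x+\kappa)\varphi_0=-c_\kappa V_+\varphi,\qquad\varphi=\varphi_0+\mu_\kappa V_+\varphi .
\]
Therefore
\begin{equation}\label{eq:volt}
\varphi\sin\vartheta=(V_+\varphi)\cos\vartheta
\end{equation}
on $J_\kappa$. To the left of $-\kappa$ both sides vanish. Moreover, $\hat\varphi=E_\kappa(1+O(\rho))$, so $\|\varphi\|_\kappa\le C$. If $\kappa=\sigma$, we put $\psi_+=\varphi$; it solves \eqref{eq:volt} on $(-\infty,0)$.

(iii) \emph{Crossing the point $-\sigma$.} Let $\kappa=\tau$. Choose a real $\theta_1\in\cG$ that equals one on $[-2,-1]$ and vanishes for $x\ge-1/2$. Put
\[
\eta=V_+(\theta_1\varphi)-\theta_1V_+\varphi .
\]
By causality, $\eta=0$ on $(-\infty,-1)$. On the line $z=\xi+i$,
\[
\hat\eta(z)=\frac1{2\pi}\int\hat\theta_1(s)\big(V(z)-V(z-s)\big)\hat\varphi(z-s)\,ds ,
\]
so the bound for $V'$ gives $|\hat\eta(z)|\le C\rho\,\delta(z)^{-3/2}w_\tau(\xi)$.

We need the estimate
\begin{equation}\label{eq:geo}
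\Big|\int_0^\xi\delta(t+i)^{-3/2}\,\frac{w_\tau(t)}{w_\sigma(t)}\,dt\Big|\le\frac C\rho\,\frac{w_\tau(\xi)}{w_\sigma(\xi)} .
\end{equation}
To see it, note that $w_\tau/w_\sigma\asymp e^{(c_\sigma-c_\tau)N}$. The right-hand side is constant between consecutive poles. At each pole it grows, away from the origin, by a factor of at least $e^{\pi(c_\sigma-c_\tau)\rho/2}$. The integral of $\delta^{-3/2}$ between consecutive poles is bounded, so \eqref{eq:geo} follows by summing a geometric series.

For a continuous function $R$ on the line $\Im z=1$ with $\|R\|:=\sup|R|\delta^{3/4}/w_\tau<\infty$, define
\[
Z(z)=-ic_\sigma E_\sigma(z)\int_i^z\frac{VR+\hat\eta}{E_\sigma}\,d\zeta,\qquad H=V(Z+R)+\hat\eta .
\]
By \eqref{eq:V} and \eqref{eq:geo},
\[
|Z|\le C(1+\|R\|)w_\tau,\qquad|H|\le C\rho(1+\|R\|)\delta^{-3/4}w_\tau .
\]
So the affine map $R\mapsto\frac1{2\pi}\hat\mu_\sigma*H$ has a linear part of norm at most $C\rho$, and it has a fixed point with $\|R\|\le C\rho$. Let $\varphi_1\in\cH$ be the function with Fourier transform $Z+R$. Then $\|\varphi_1\|_\tau\le C$. Since $Z'=-i\sigma Z-ic_\sigma H$, we find as in (ii) that
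\[
\varphi_1=\Big(\mu_\sigma-\frac{c_\sigma}{x+\sigma}\Big)(V_+\varphi_1+\eta).
\]
By \eqref{eq:uniq}, $\varphi_1=0$ on $(-\infty,-1)$. Hence $\varphi_1\sin\vartheta=(V_+\varphi_1+\eta)\cos\vartheta$ on $(-\infty,0)$. Add the identity $\theta_1\varphi\sin\vartheta=\theta_1(V_+\varphi)\cos\vartheta$. We see that $\psi_+=\theta_1\varphi+\varphi_1$ solves \eqref{eq:volt} on $(-\infty,0)$. It agrees with $\varphi$ on $(-\infty,-1)$, and $\|\psi_+\|_\tau\le C$.

(iv) \emph{Reflection.} Let $\kappa$ be $\sigma$ or $\tau$. We have $\overline{V(-\bar z)}=V(z)$ and $\overline{E_\kappa(-\bar z)}=E_\kappa(z)$. So we may replace $\varphi$ and $\psi_+$ by their real parts without changing \eqref{eq:volt} or the estimates.

Choose a real even $\theta_0\in\cG$ that is supported in $(-\sigma,\sigma)$ and equals one on $[-\sigma/2,\sigma/2]$. The function $\psi_0(x)=\big((1-\theta_0)\psi_+\big)(-|x|)$ belongs to $\cB_\kappa$, with $\|\psi_0\|_\kappa\le C$. Since $\theta_0\cot\vartheta\in\cG$ and $\|T\|\le C\rho$, the equation
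\[
\psi=\psi_0+(\theta_0\cot\vartheta)\,T\psi
\]
has a solution $\psi=\psi_\kappa\in\cB_\kappa$ with $\|\psi_\kappa\|_\kappa\le C$. On $[-\sigma/2,\sigma/2]$ this equation is \eqref{eq:eig}. On $(-\infty,-\sigma/2)$, \eqref{eq:TV} and \eqref{eq:volt} give
\[
\psi_\kappa-\psi_+=(\theta_0\cot\vartheta)\,V_+(\psi_\kappa-\psi_+).
\]
By \eqref{eq:uniq}, $\psi_\kappa=\psi_+$ on this half-line, and by causality $T\psi_\kappa=V_+\psi_+$ there. Thus \eqref{eq:eig} holds for $x<-\sigma/2$. By symmetry it holds everywhere.

(v) \emph{Asymptotics.} Let $\mu$ be as in the lemma. Since $\tau-1<\sigma/2$, we have $\mu\psi_\kappa=\mu\varphi$. By $\hat\varphi=E_\kappa(1+O(\rho))$ and \eqref{eq:E},
\begin{align*}
\widehat{\mu\psi_\kappa}(\xi)&=\frac1{2\pi}\int\widehat{e^x\mu}(s)\,\hat\varphi(\xi+i-s)\,ds\\
&=E_\kappa(\xi+i)\Big(\frac1{2\pi}\int\widehat{e^x\mu}(s)e^{i\kappa s}\,ds+O(\rho)\Big).
\end{align*}
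The last integral, with its factor $1/2\pi$, equals $e^{-\kappa}\mu(-\kappa)$. This is \eqref{eq:asym}.

(vi) \emph{Continuity.} The functions $V$ and $\Theta$ depend continuously on the point of $\cK$, locally uniformly in $z$. The Neumann series in (ii), (iii) and (iv) converge geometrically, uniformly on $\cK$. Each of their terms is built from integrals and sums whose majorants can be chosen independently of the point of $\cK$. Indeed, the functions $\delta$ for different points of $\cK$ are uniformly comparable, and the weights $w_\kappa$ lie below one rapidly decaying function. By dominated convergence, $\hat\psi_\kappa(\xi_j)$ is continuous on $\cK$.
\end{proof}

\end{document}
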